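\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{int}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Luttinger surgery and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use covering spaces to define an invariant of Luttinger surgery which separates minimal symplectic 4-manifolds with the same Kodaira dimension and the same characteristic numbers. It follows that two closed ball quotients with their canonical symplectic forms are related by Luttinger surgeries only if they are biholomorphic. This answers a question of Auroux negatively for minimal surfaces of general type. We also obtain constraints on Lagrangian tori and Klein bottles.
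\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian torus $L$ in a closed symplectic 4-manifold $(X,\omega)$ can be cut out and glued back to give a symplectic manifold $X(L,v)$ for each $v\in H_1(L;\Z)$. This is the Luttinger surgery \cite{Lu, ADK}. It does not change the numbers
\begin{equation}\label{data}
(K_\omega^2,\ \chi,\ K_\omega\cdot[\omega],\ [\omega]^2),
\end{equation}
and Ho and Li \cite{HL} proved that it preserves minimality and the symplectic Kodaira dimension $\kappa$. For a minimal manifold, however, $\kappa$ is already determined by \eqref{data}. Our purpose is to find an invariant which goes beyond these.

Call a regular cover $\wt X\to X$ with torsion-free deck group $\Gamma$ \emph{subcritical} if $\wt X$ is acyclic and, for each infinite cyclic $H\subset\Gamma$, the relatively compact open subsets of $\wt X/H$ embed symplectically in $T^*S^1\times\C$, compatibly with $H^1$ (Definition \ref{sub}). In this case $H^*(X)=H^*(\Gamma)$, so $[\omega]$ and $K_\omega$ define classes $w\in H^2(\Gamma;\R)$ and $c\in H^2(\Gamma;\Z)$. We call $(\Gamma,w,c)$ the \emph{type} of the cover.

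\begin{theorem}\label{main}
Suppose $(X,\omega)$ has a subcritical cover of type $(\Gamma,w,c)$, and $L\subset X$ is a Lagrangian torus such that $\pi_1(L)\to\Gamma$ is not injective. Then every $X(L,v)$ has a subcritical cover of the same type.

In particular, if $w$ is nonzero on every subgroup $\Z^2\subset\Gamma$, then having a subcritical cover of type $(\Gamma,w,c)$ is preserved by all Luttinger surgeries.
\end{theorem}

Two symplectic 4-manifolds are \emph{Luttinger equivalent} if they are related by a finite sequence of Luttinger surgeries and symplectomorphisms. The tori used at different steps need not be disjoint. Ho and Li showed that the integral homology is constant on an equivalence class when $\kappa=-\infty$, or when $\kappa=0$ and the minimal model has $\chi>0$. Their proofs rest on classification theorems which are not available for $\kappa>0$. Theorem \ref{main} gives a result of this kind which reaches $\kappa=2$.

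\begin{theorem}\label{kahler}
Let $(X,\omega)$ be a closed K\"ahler surface of non-positive sectional curvature. Assume that $[\omega]$ is nonzero on every subgroup $\Z^2\subset\pi_1(X)$; this is automatic if the curvature is negative. If $(X',\omega')$ is Luttinger equivalent to $(X,\omega)$, then there is a degree one map $f:X'\to X$ such that
\begin{enumerate}
\item $f_*:\pi_1(X')\to\pi_1(X)$ is surjective with perfect kernel;
\item $f$ induces an isomorphism on homology with coefficients in any local system on $X$;
\item $f^*[\omega]=[\omega']$ and $f^*K_\omega=K_{\omega'}$.
\end{enumerate}
\end{theorem}

For example, no sequence of Luttinger surgeries turns a fake projective plane into a simply connected manifold.

Auroux \cite[Question 2.6]{A} asked whether integral symplectic 4-manifolds with the same numbers \eqref{data} are always Luttinger equivalent. Iida \cite{I} used the invariance of $\kappa$ to give non-minimal counterexamples, and raised the minimal case. Dai, Hao and Ning \cite{DHN} deduced from the results of \cite{HL} minimal counterexamples with $\kappa=-\infty$ (ruled surfaces) and $\kappa=0$ (the Enriques surface). They also studied the analogous question for surgery along Lagrangian Klein bottles. We know of no earlier minimal counterexample with $\kappa>0$.

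By a \emph{ball quotient} we mean a closed complex surface covered by the unit ball in $\C^2$. We give it the complex hyperbolic K\"ahler form, scaled so that $[\omega]=K_\omega$. It is integral and minimal, and it has $\kappa=2$.

\begin{theorem}\label{ball}
Two ball quotients are Luttinger equivalent if and only if they are biholomorphic. This remains true if surgeries along Lagrangian Klein bottles are allowed as well. In particular:
\begin{enumerate}
\item The $100$ fake projective planes all have the numbers $(9,3,9,9)$ and are pairwise inequivalent. For each of them, $(X,\omega)$ and $(X,-\omega)$ are inequivalent.
\item For every $n$ there are $n$ pairwise inequivalent minimal surfaces of general type with the same numbers \eqref{data}.
\end{enumerate}
\end{theorem}

The proof also restricts Lagrangian embeddings. Part (1) below is the analogue for these manifolds of \cite[Theorem 1.4]{HL}.

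\begin{theorem}\label{constraints}
Let $f:X'\to X$ be the map constructed in Theorem \ref{kahler}.
\begin{enumerate}
\item Every Lagrangian torus $L\subset X'$ is null-homologous, and its Lagrangian framing is topological preferred.
\item If $f_*\pi_1(L)$ is nontrivial, then $L$ bounds an embedded solid torus, and every $X'(L,v)$ is diffeomorphic to $X'$.
\item $X'$ contains no Lagrangian Klein bottle.
\end{enumerate}
\end{theorem}

We expect that $X'$ is always diffeomorphic to $X$ (Conjecture \ref{conj}). We do not prove this, nor that the kernel in Theorem \ref{kahler}(1) is trivial.

Several ideas are borrowed. The use of Luttinger surgery to prove that linking numbers vanish is due to Luttinger \cite{Lu} and Eliashberg--Polterovich \cite{EP}. Filling a Lagrangian torus by a circle of holomorphic planes is the method of Dimitroglou Rizell, Goodman and Ivrii \cite{DGI}, who treat $\R^4$, $\mathbb{CP}^2$ and $S^2\times S^2$. Minimal area arguments for several monotone tori appear in \cite{DE, Co}. The two main new points both use the fact that a solid torus with core of infinite order becomes noncompact in a cover. This forces the planes to be embedded in $X$ (Lemma \ref{embedded}), and it allows the surgery to be undone symplectically in the cover (Lemma \ref{undo}). The second point is what lets us iterate.

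Section 2 describes the surgery and defines subcritical covers. Theorem \ref{main} is proved in section 3. Section 4 treats K\"ahler surfaces and contains the proofs of Theorems \ref{kahler} and \ref{ball}. Theorem \ref{constraints} is proved in section 5.

\section{Luttinger surgery}

Ambient manifolds and their covers are connected. Homology has integer coefficients unless we say otherwise.

\subsection{Construction}\label{construction}
Let $T^2=\R^2/\Z^2$ and let $B\subset\R^2$ be an open disk about the origin. Choose a Weinstein neighborhood $U=T^2\times B$ of $L=T^2\times\{0\}$, with coordinates $(x,y)$ and
$$\omega=dy_1\wedge dx_1+dy_2\wedge dx_2.$$
The tori $T^2\times\{y\}$ with $y\ne0$ are the \emph{parallel tori}. A copy in one of them of a curve on $L$ is a \emph{push-off} of that curve.

Fix $v\in H_1(L)=\Z^2$ and a compact convex neighborhood $Q\subset B$ of $0$. Let $G$ be a multivalued function near $\partial Q$ which increases by $\langle v,y\rangle$ after one clockwise turn. Then
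$$\Phi_G(x,y)=(x+\nabla G(y),\,y)$$
is a single-valued symplectomorphism of a neighborhood of $T^2\times\partial Q$. We set
$$X(L,v)=\bigl(X-T^2\times\Int Q\bigr)\cup_{\Phi_G}\bigl(T^2\times Q\bigr),$$
where $\Phi_G$ goes from the first piece to the second. If $\mu$ is the meridian of $L$, the new meridian has class $\mu\pm v$, where $v$ is represented by a push-off.

Two choices of $G$ differ by a single-valued function. Such a function extends over $Q$, and so gives a symplectomorphism of $T^2\times Q$. Hence $X(L,v)$ does not depend on $G$. Taking $G$ to be defined on all of $B-\{0\}$, we see that it does not depend on $Q$ either. Surgery with class $-v$ on the new core torus recovers $X$.

The surgery with parameters $(\gamma,k)$ in \cite{ADK, HL} is the case $v=\pm k[\gamma]$, with $G$ a function of $y_1$ alone. If the cut-off function there is not normalized, then $G$ increases by $\langle v,y-y_0\rangle$ for some $y_0$, and one obtains the surgery above along $T^2\times\{y_0\}$.

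\subsection{The model manifold}
Let $M=T^*S^1\times\C=(\C/\Z)\times\C$ with its standard K\"ahler form. Its universal cover is $\C^2$, and the deck group is generated by the unit translation in $z_1$. The domain
$$W_R=\{(\operatorname{Im}z_1)^2+|z_2|^2\le R^2\}\cong S^1\times B^3$$
is a strong filling of the standard contact $S^1\times S^2$, and $M$ is its completion. The following theorem is due to Eliashberg \cite{E1} and, in this form, to Wendl \cite{W2}, \cite[Chapter 5]{W3}.

\begin{theorem}\label{filling}
Every strong symplectic filling of the standard contact $S^1\times S^2$ is symplectically deformation equivalent to $W_1$ or to a blow-up of $W_1$.
\end{theorem}

\begin{lemma}\label{model}
If $W$ is a strong filling of the standard $S^1\times S^2$ and $\chi(W)=0$, then the completion of $W$ is symplectomorphic to $M$. In particular, the following are symplectomorphic to $M$:
\begin{enumerate}
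\item the result of Luttinger surgeries along finitely many disjoint tori in $M$;
\item $(M,\Omega)$, for any symplectic form $\Omega$ which is standard outside a compact set.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi(W)=0$, there is no blow-up in Theorem \ref{filling}. Since $H^2(W,\partial W;\R)=0$, the Liouville forms given near $\partial W$ along the deformation extend to a family of primitives on $W$. Thus $W$ is homotopic to $W_1$ as a Liouville domain, and the completions are symplectomorphic \cite[Proposition 11.8]{CE}. For (1) and (2), apply this to the modified $W_R$ with $R$ large.
\end{proof}

\subsection{Subcritical covers}
Let $\wt X\to X$ be a regular cover of a closed symplectic 4-manifold, with deck group $\Gamma$. For $H\subset\Gamma$ we write $X_H=\wt X/H$. If $\wt X$ is acyclic, the classifying map $X_H\to BH$ is an isomorphism on homology and cohomology with any coefficients coming from $BH$. In particular, if $H$ is infinite cyclic, then $H^1(X_H)=\Z$, and its generator classifies $\wt X\to X_H$.

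\begin{definition}\label{sub}
The cover is \emph{subcritical} if $\Gamma$ is torsion-free and
\begin{enumerate}
\item[(S1)] $\wt X$ has the integral homology of a point;
\item[(S2)] for every infinite cyclic $H\subset\Gamma$ and every relatively compact open set $O\subset X_H$, there is a symplectic embedding $\iota:O\to M$ which pulls a generator of $H^1(M)$ back to the restriction of a generator of $H^1(X_H)$.
\end{enumerate}
\end{definition}

The condition on $H^1$ says that $\iota$ lifts to an embedding in $\C^2$ of the preimage of $O$ in $\wt X$, which carries the action of a generator of $H$ to the unit translation. Signs of generators do not matter, because $z_1\mapsto-z_1$ is symplectic. Note that (S1) forces $\Gamma$ to be infinite.

\section{Preservation of subcritical covers}

In this section $\wt X\to X$ is a subcritical cover, $L\subset X$ is a Lagrangian torus, and $X'=X(L,v)$. If $\pi_1(L)\to\Gamma$ is not injective, its image is trivial or infinite cyclic. We treat the two cases separately.

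\subsection{Tori with trivial image}
Suppose the image is trivial. Fix a lift $L_1\subset\wt X$ of $L$ and put $L_h=hL_1$ for $h\in\Gamma$. These tori are disjoint, and each has a neighborhood which is a copy of $U$. Since $\wt X$ is acyclic, a closed curve disjoint from $L_h$ has a linking number with $L_h$.

\begin{lemma}\label{link}
If $\gamma'$ is a push-off of a closed curve $\gamma$ on $L_1$, then $\lk(\gamma',L_h)=0$ for every $h\in\Gamma$.
\end{lemma}

\begin{proof}
Choose an infinite cyclic group $H=\langle g\rangle$ containing $h$, and put
$$\ell(q)=\sum_{n\in\Z}\lk(\gamma',L_{g^n})\,q^n\in\Z[q^{\pm1}].$$
Let $\Sigma$ be a 2-chain bounded by $\gamma'$. Choose $O\subset X_H$ containing the images of $\Sigma$ and of the neighborhood of $L_1$, and let $\iota$ be as in (S2). The image $\Lambda\subset M$ of $L_1$ is a Lagrangian torus. Its preimage in $\C^2$ consists of the images of the tori $L_{g^n}$ under the lift of $\iota$. The first homology of the complement of this preimage is the free $\Z[q^{\pm1}]$-module generated by a meridian $\mu$. Counting intersections with the image of $\Sigma$ shows that the image of $\gamma'$ has class $\ell(q)\mu$.

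For $k\in\Z$, the surgery $M(\Lambda,k[\gamma])$ lifts to $\C^2$. This gives a connected infinite cyclic cover of $M(\Lambda,k[\gamma])$ whose first homology is
$$\Z[q^{\pm1}]/(1\pm k\ell(q)).$$
By Lemma \ref{model}, $M(\Lambda,k[\gamma])$ has fundamental group $\Z$, so this cover is simply connected. Hence $1+k\ell(q)$ is a unit for every $k$. The units are $\pm q^n$, so $\ell=0$.
\end{proof}

Let $Y=X-T^2\times\Int Q$, and let $\wt Y$ be its preimage in $\wt X$. By (S1) and the Thom isomorphism, the boundary maps
\begin{equation}\label{bdry}
\partial:\bigoplus_{h\in\Gamma}H_{j-1}(L_h)=H_{j+1}(\wt X,\wt Y)\longrightarrow H_j(\wt Y),\qquad j\ge1,
\end{equation}
are isomorphisms. They send $b\in H_{j-1}(L_h)$ to $\mu_h\times b$, where $\mu_h$ is the meridian of $L_h$.

\begin{lemma}\label{parallel}
If $P\subset\wt Y$ is a parallel torus of some $L_h$, then $H_j(P)\to H_j(\wt Y)$ is zero for $j\ge1$.
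\end{lemma}

\begin{proof}
The coordinates of a curve in the basis $\{\mu_h\}$ of $H_1(\wt Y)$ are its linking numbers. So the case $j=1$ follows from Lemma \ref{link} and its $\Gamma$-translates.

For $j=2$, place $P$ in the interior of $\wt Y$ and write $[P]=\sum_g\mu_g\times b_g$. Fix $g\in\Gamma$ and a curve $\gamma$ on $L_g$. By the case $j=1$, a push-off $\gamma'\subset\partial\wt Y$ bounds a chain $\Sigma$ in $\wt Y$. The expression for $[P]$ gives $\Sigma\cdot P=\pm\gamma\cdot b_g$. On the other hand, $\Sigma\cdot P=\lk(\gamma',P)$. We can move $P$ to $L_h$ through parallel tori which miss $\gamma'$, so this number is $\lk(\gamma',L_h)=0$. Hence $b_g=0$ for all $g$.
\end{proof}

\begin{prop}\label{trivial}
If $\pi_1(L)\to\Gamma$ is trivial, then $X'$ has a subcritical cover with deck group $\Gamma$ which agrees with $\wt X$ over $Y$.
\end{prop}

\begin{proof}
Performing the surgery on all the $L_h$ gives a connected $\Gamma$-cover $\wt X'\to X'$. For the pair $(\wt X',\wt Y)$, the boundary map sends $b$ to $(\mu_h\pm v)\times b$. This differs from \eqref{bdry} by a class carried by a parallel torus. By Lemma \ref{parallel} the two boundary maps agree, so the new one is also an isomorphism for all $j\ge1$. Since $H_1(\wt X',\wt Y)=0$, the exact sequence of the pair shows that $\wt X'$ is acyclic.

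To prove (S2), let $O'\subset X'_H$ be open and relatively compact. It meets only finitely many of the reglued copies of $T^2\times Q$. So there is a relatively compact open set $O\subset X_H$ such that $O'$ is contained in the result of these finitely many surgeries on $O$. Embed $O$ in $M$ by (S2) and perform the same surgeries on $M$. We obtain a symplectic embedding of $O'$ in a manifold $M'$, which is symplectomorphic to $M$ by Lemma \ref{model}. The surgeries lift to $\C^2$. Hence the preimage of $O'$ in $\wt X'$ embeds equivariantly in a connected infinite cyclic cover of $M'$, which must be the universal cover.
\end{proof}

\subsection{Tori with cyclic image}\label{cyclicsec}
Now suppose the image of $\pi_1(L)$ is infinite cyclic. The surgery need not lift to $\wt X$, since the new meridian may have nontrivial image in $\Gamma$. We first show that $L$ is unknotted.

\begin{prop}\label{solid}
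The torus $L$ bounds an embedded solid torus $V\subset X$, with a fibration $t:V\to\R/\Z$ whose fibers are symplectic disks. After a linear change of the coordinates on $U$, we have $V=\{y_2=0,\ y_1\ge0\}$ and $t=x_2$ near $L$.
\end{prop}

Let $\wt L\subset\wt X$ be a component of the preimage of $L$. It is a cylinder, and its stabilizer $H=\langle g\rangle$ is infinite cyclic. The kernel of $H_1(L)\to\Gamma$ is $H_1(\wt L)$, and it is generated by a primitive class $\alpha$. By (S1), $H_2(\wt X,\wt L)$ is infinite cyclic, generated by a class $A$ with $\partial A=\alpha$. Let $a$ be its area and $m$ its Maslov index. Disks and spheres lift to $\wt X$, so we have:
\begin{itemize}
\item[$(*)$] Every disk in $X$ with boundary on $L$ has boundary class $j\alpha$, area $ja$ and Maslov index $jm$ for some $j\in\Z$. Every sphere in $X$ has area zero.
\end{itemize}

\begin{lemma}\label{disk}
The sign of $\alpha$ can be chosen so that $a>0$ and $m=2$. For every $\omega$-compatible $J$ on $X$, there is a $J$-holomorphic disk with boundary on $L$ in the class $\alpha$.
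\end{lemma}

\begin{proof}
Let $L_H=\wt L/H\subset X_H$. Choose $O\subset X_H$ containing $L_H$ and the image of a chain representing $A$. Let $\iota$ be as in (S2), and put $\Lambda=\iota(L_H)$. The kernel of $\pi_1(\Lambda)\to\pi_1(M)$ is $\Z\alpha$. Since $\pi_2(M)=H_2(M)=0$, the group $\pi_2(M,\Lambda)$ is infinite cyclic, and its generator has area $a$ and Maslov index $m$.

On $M$ we use compatible almost complex structures which are standard outside a compact set. The torus $\Lambda$ is displaced by a translation in $z_2$. So it bounds a nonconstant holomorphic disk \cite{Gr, Ch}, and therefore a somewhere injective one \cite{La}. For a generic structure this disk is regular, so the dimension formula shows that its Maslov index is positive. Thus $am>0$, and we choose the sign so that $a,m>0$. Then $\Lambda$ is monotone with minimal Maslov number $m$, which is even because $\Lambda$ is orientable.

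Consider the pearl complex of $\Lambda$ over $\Z/2$ for a perfect Morse function \cite{Oh, BC}. Its homology is the Floer homology of $\Lambda$, which vanishes, so its differential is not zero. The part of the differential which counts disks of total Maslov index $jm$ raises the Morse index by $jm-1$. It vanishes if $j=0$ or $jm-1>2$. Hence $m=2$, and for a generic almost complex structure there is a disk of area $a$. Since $a$ is the least positive area, Gromov compactness gives such a disk for every structure.

Now lift $J$ to $X_H$. The associated metric comes from a closed manifold, so the monotonicity lemma holds with uniform constants. Hence there is $R$, depending only on $J$ and $a$, with the following property: a holomorphic curve which joins $L_H$ to the boundary of its closed $R$-neighborhood $K$, and has no boundary in $\Int K-L_H$, has area greater than $a$. Choose $O\supset K$, and extend $\iota_*J$ from $\iota(K)$ to $M$. The disk of area $a$ found above stays in $\iota(K)$. Its projection to $X$ is the required disk.
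\end{proof}

Choose the coordinates on $U$ so that $\alpha=(-1,0)$. Then $\wt L=(\R/\Z)\times\R$, and we may assume that $g$ acts on it by $x_2\mapsto x_2+1$. Let $J_\infty$ be a compatible almost complex structure on $X-L$ such that, near $L$,
\begin{equation}\label{J}
J_\infty\,\partial_{y_i}=|y|^{-1}\partial_{x_i},\qquad i=1,2.
\end{equation}
With this structure $X-L$ has a negative cylindrical end over the unit cotangent bundle of the flat torus. The closed Reeb orbits correspond to closed geodesics, and they form Morse--Bott circles. A finite energy plane in $X-L$ compactifies to a continuous disk whose boundary is a closed geodesic on $L$. We refer to \cite[Sections 2 and 3]{DGI} for this setting.

Let $\mathcal M$ be the space of unparametrized finite energy planes with boundary class $\alpha$. Let $\ev:\mathcal M\to\R/\Z$ be the $x_2$-coordinate of the boundary geodesic. Since $\alpha$ is primitive, these planes are simple. Since $\alpha\neq0$ in $H_1(U)$, they all leave $U$. So we may choose $J_\infty$, keeping \eqref{J}, so that they are all regular. The index of a plane is its Maslov index minus one \cite[Section 3]{DGI}. Thus $\mathcal M$ is a 1-manifold.

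\begin{lemma}\label{planes}
$\mathcal M$ is nonempty and compact, its elements are immersed, and $\ev$ is a covering map.
\end{lemma}

\begin{proof}
Stretch the neck along $L$ to obtain compatible structures $J_n$ on $X$ converging to $J_\infty$. Explicitly, replace $|y|$ in \eqref{J} by $n^{-1}\beta(n|y|)$, where $\beta>0$ is constant near $0$ and $\beta(s)=s$ for $s\ge2$. Lemma \ref{disk} gives $J_n$-holomorphic disks of area $a$. By the compactness theorem \cite[Sections 10 and 11.3]{BEHWZ}, a subsequence converges to a building with levels in $X-L$, in the symplectization and in $T^*L$. The boundary lies in the $T^*L$ level, and the areas of the components in $X-L$ add up to $a$.

The components form a tree, which we root at the part containing the boundary. Since the top level is not empty, the tree has a leaf outside this part. By $(*)$ the leaf is not a closed sphere, so it is a plane. Closed geodesics on $L$ are not contractible, so this plane lies in $X-L$. Its area is a positive multiple of $a$ and is at most $a$. Hence it belongs to $\mathcal M$.

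In the same way, a limit of planes in $\mathcal M$ is a building whose top level contains an element of $\mathcal M$. That element takes up all the area, so it is the whole top level. The lower levels then join two simple orbits of the same period, so they can contain only trivial cylinders. Thus $\mathcal M$ is compact.

For the remaining claims we use \cite[Theorem 1]{W1}. For a curve with $Z$ critical points, counted with multiplicity, and normal Chern number $c_N$, it says the following. If $\ind>c_N+Z$, the curve is regular. If this inequality fails and $\ind\le2Z$, then the kernel of the linearized operator, modulo reparametrizations, has dimension at least $2Z$. Our planes have $\ind=1$ and $c_N=0$, and they are regular, so $Z=0$. If the asymptotic orbit is held fixed, then $\ind=0$ and $c_N=-1$. So the constrained problem is regular too, and its kernel is zero. This kernel is $\ker d\ev$.
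\end{proof}

Fix a component $\mathcal C$ of $\mathcal M$, and let $d\ge1$ be the degree of $\ev$ on it. Write its elements as $u_s$, $s\in\R$, with $\ev(u_s)=s \bmod 1$ and $u_{s+d}=u_s$.

\begin{lemma}\label{embedded}
The planes in $\mathcal C$ are embedded in $X$ and pairwise disjoint, and $\partial_su_s$ is nowhere tangent to $u_s$.
\end{lemma}

\begin{proof}
Let $\gamma_s=\{x_2=s\}\subset\wt L$, and let $D_s$ be the lift to $\wt X$ of the compactified plane $u_s$ which has boundary $\gamma_s$. Then $D_{s+d}=g^dD_s$. Since $g$ has infinite order, $D_s$ leaves every compact set as $s\to\pm\infty$.

Fix $h\in\Gamma$ and consider
$$P_h=\{(s,s')\in\R^2\mid \gamma_s\cap h\gamma_{s'}=\emptyset\}.$$
This is $\R^2$ if $h\notin H$, and it is $\{s\ne s'+j\}$ if $h=g^j$. The interiors of our disks miss the whole preimage of $L$. So for $(s,s')\in P_h$, each of the disks $D_s$ and $hD_{s'}$ misses the boundary of the other. The intersection number $D_s\cdot hD_{s'}$ is therefore defined and locally constant on $P_h$. In each component of $P_h$ we can fix $s'$ and send $s$ to $+\infty$ or to $-\infty$. Hence this number is zero. By positivity of intersections,
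\begin{equation}\label{disjoint}
D_s\cap hD_{s'}=\emptyset\qquad\text{for all }(s,s')\in P_h.
\end{equation}

Suppose that two distinct planes in $\mathcal C$ meet in $X$, or that one of them has a double point. The planes are simple, so this gives an isolated intersection, of positive index, between a local branch of some $D_s$ and a local branch of some $hD_{s'}$. It persists when $s$ is changed slightly and $s'$ is kept fixed. This contradicts \eqref{disjoint}.

The normal part of $\partial_su_s$ solves a linear Cauchy--Riemann equation, and it is not identically zero because the boundary geodesic moves. A zero of it would be isolated and of positive index. Then $D_s$ would meet $D_{s'}$ for $s'$ close to $s$, again contradicting \eqref{disjoint}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solid}]
It remains to straighten the ends of the planes, as in \cite[Section 5]{DGI}. Write $y=e^\tau(\cos\theta,\sin\theta)$. Since $\mathcal C$ is compact, there is $T_0$ such that the part of each $u_s$ in $\{\tau\le-T_0\}$ is a graph
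$$(x_2,\theta)=(s,0)+\eta_s(\tau,x_1).$$
Here $\eta$ and its first derivatives in $s$, $\tau$ and $x_1$ tend to zero uniformly as $\tau\to-\infty$. This is the exponential convergence to Morse--Bott orbits. It applies to the $s$-derivative because $\mathcal M$ is a smooth submanifold of a space of maps with exponential weights \cite{Bo, W1}.

For $T$ large, Lemma \ref{embedded} shows that the union of the planes meets the 3-torus $\{\tau=-T\}$ in a connected embedded torus. This torus is homologous to $d$ times $\{\theta=0\}$. A connected oriented surface embedded in $T^3$ either separates or meets some circle exactly once. Hence $d=1$.

Let $\chi$ be a cut-off function which is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Replace $\eta_s$ by $\chi(\tau+T)\eta_s$, with $T$ large. The form $e^{-\tau}\omega$ is invariant under translation in $\tau$, and it is nonzero on the cylinders $(x_2,\theta)=(s,0)$. So the new graphs are symplectic. For fixed $(\tau,x_1)$, their $x_2$-coordinate is a diffeomorphism of $\R/\Z$ as a function of $s$. So they are still disjoint and still sweep out an embedded hypersurface. Near $L$ this hypersurface is $\{y_2=0,\ y_1>0\}$. Let $V$ be its closure, and put $t=s$.
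\end{proof}

\subsection{Surgery along the boundary of a solid torus}
We keep the assumptions of section \ref{cyclicsec}. For small $r>0$, enlarge $V$ to the solid torus
$$V^+=V\cup\{y_2=0,\ -r\le y_1\le0\},$$
and extend $t$ by $x_2$. Let $C=\{y_2=0,\ |y_1|\le r\}$, a collar of $\partial V^+$. The fibers of $t$ are symplectic. So the neighborhood theorem for hypersurfaces gives a neighborhood of $V$ of the form
\begin{equation}\label{N}
N=V^+\times[-\epsilon,\epsilon]\cong S^1\times B^3,\qquad \omega=\omega|_{V^+}+dp\wedge dt,
\end{equation}
where $p$ is the second coordinate. This formula already holds near $C$ with $p=y_2$. We may therefore assume that $C\times[-\epsilon,\epsilon]=T^2\times Q$, where $Q=[-r,r]\times[-\epsilon,\epsilon]$. We call $\{p=\epsilon\}$ the \emph{top} of $N$.

Choose a smooth function $f$ with $f=0$ on $(-\infty,-r/2]$ and $f(-y_1)=1-f(y_1)$. Put
$$G_0(y)=v_1\int_{-r}^{y_1}f+v_2f(y_1)\,y_2 .$$
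Then $G_0=0$ for $y_1\le-r/2$, and $G_0=\langle v,y\rangle$ for $y_1\ge r/2$. In section \ref{construction} we can thus take $G=G_0$ along the top side of $Q$, and $G$ linear along the other sides. The map $\Phi_{G_0}$ extends by the identity to a symplectomorphism $\Psi$ of $N$ which preserves $p$. Then $X'$ is obtained by removing $N$ and regluing it by $\Psi$ along the top, and by the identity along the rest of $\partial N$.

The group of diffeomorphisms of a disk relative to its boundary is connected. So the disk bundle $V^+\to\R/\Z$ has a trivialization which extends the given one on $C$. Hence the translation action of $T^2$ on $C$ extends to a smooth action on $V^+$. Let $\lambda(p)$ be a smooth function which is $0$ near $-\epsilon$ and $1$ near $\epsilon$. Define a diffeomorphism $\Theta$ of $N$ by
$$\Theta(x,y)=(x+\lambda(y_2)\nabla G_0(y),\,y)\quad\text{on }T^2\times Q,$$
and by the action of $\lambda(p)v\in T^2$ on the rest of $N$. It equals $\Psi$ near the top and the identity near the other faces. So $\Theta$, together with the identity outside $N$, is a diffeomorphism $X\to X'$. It identifies
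\begin{equation}\label{omega1}
X'\cong(X,\omega_1),\qquad
\omega_1=\begin{cases}\Theta^*\omega&\text{on }N,\\ \omega&\text{on }X-N.\end{cases}
\end{equation}

We do not know whether $\omega_1$ is symplectomorphic to $\omega$. This does hold once $N$ is unwrapped.

\begin{lemma}\label{undo}
The universal cover $\wt N$ of $N$ has a diffeomorphism $\Xi$ which is the identity near $\partial\wt N$ and satisfies $\Xi^*\omega=\omega_1$.
\end{lemma}

\begin{proof}
The kernel of $\omega|_{V^+}$ is spanned by a vector field on which $dt=1$. On $C$ this field is $\partial_{x_2}$, so it is tangent to $\partial V^+$. Let $(D,\sigma)$ be a fiber of $t$ with its area form. The flow of the field identifies
$$\wt N=\R\times D\times[-\epsilon,\epsilon],\qquad\omega=\sigma+dp\wedge dt.$$
Let $\wt\Theta$ be the lift of $\Theta$ which is the identity near the faces other than the top. Near the top it is symplectic and preserves $p$. So there it commutes with the Hamiltonian flow of $p$, which is translation in $t$. For $p$ near $\epsilon$ it therefore has the form
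\begin{equation}\label{E}
(t,z,p)\longmapsto(t+h_p(z),\,\phi_p(z),\,p),
\end{equation}
where $\phi_p$ preserves $\sigma$, and where $\phi_p=\mathrm{id}$ and $h_p=0$ near $\partial D$.

For any smooth path $\phi_p$ of this kind, the 1-form $\zeta_p=\sigma(\partial_p\phi_p,d\phi_p(\cdot))$ on $D$ is closed and vanishes near $\partial D$. The map \eqref{E} pulls $\omega$ back to
$$\omega+dp\wedge(\zeta_p+d_zh_p).$$
Since $D$ is a disk, there is a unique $h_p$ vanishing near $\partial D$ for which \eqref{E} is symplectic.

By the theorems of Smale and Moser, the group of compactly supported area-preserving diffeomorphisms of $\Int D$ is connected. So the path $\phi_p$ given by $\wt\Theta$ near $p=\epsilon$ extends to a smooth path on $[-\epsilon,\epsilon]$ which is the identity near $-\epsilon$. The corresponding map \eqref{E} is a symplectomorphism $E$ of $(\wt N,\omega)$ which agrees with $\wt\Theta$ near all of $\partial\wt N$. Take $\Xi=E^{-1}\circ\wt\Theta$.
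\end{proof}

\begin{prop}\label{cyclic}
The cover $\wt X\to X$ is subcritical for $\omega_1$.
\end{prop}

\begin{proof}
Only (S2) needs proof. Let $H\subset\Gamma$ now be any infinite cyclic subgroup. The components of the preimage of $N$ in $X_H$ form a locally finite family. Each of them is either compact or a copy of $\wt N$. Let $\omega_2$ be the form on $X_H$ which equals $\omega_1$ on the compact components and $\omega$ elsewhere. Applying Lemma \ref{undo} to each noncompact component gives a symplectomorphism $(X_H,\omega_1)\cong(X_H,\omega_2)$. It preserves the generator of $H^1(X_H)=\Z$ up to sign. So it suffices to prove (S2) for $\omega_2$.

A relatively compact open set $O$ meets finitely many compact components $N_1,\dots,N_k$. Let $O^+$ be a relatively compact open set containing $O$ and all the $N_i$, and let $\iota:(O^+,\omega)\to M$ be given by (S2). Define $\Omega$ on $M$ to be $\iota_*\omega_1$ on each $\iota(N_i)$, and the standard form elsewhere. Then $\iota$ embeds $(O,\omega_2)$ symplectically in $(M,\Omega)$. By Lemma \ref{model} there is a symplectomorphism from $(M,\Omega)$ to $M$, and it preserves the generator of $H^1(M)$ up to sign.
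\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{trivial} and \ref{cyclic}, $X'$ has a subcritical cover with deck group $\Gamma$. Let $(\Gamma,w',c')$ be its type. Put $X_0=Y$ if $\pi_1(L)$ has trivial image, and $X_0=X-\Int N$ if it has cyclic image. Over $X_0$ the two covers agree, and so do the two symplectic forms. Hence $w-w'$ and $c-c'$, regarded as classes on $X$, restrict to zero on $X_0$.

The restriction $H^2(X)\to H^2(X_0)$ is injective, with integer or real coefficients. In the first case its kernel is generated by the Poincar\'e dual of $[L]$, which vanishes because $L$ lifts to the acyclic manifold $\wt X$. In the second case $H^2(X,X_0)\cong H_2(N)=0$. Thus $w=w'$ and $c=c'$.

Finally, if $\pi_1(L)\to\Gamma$ is injective, then the restriction of $w$ to its image is $[\omega]|_L=0$. So no such Lagrangian torus exists if $w$ is nonzero on every $\Z^2\subset\Gamma$. This proves the last statement.
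\end{proof}

\section{K\"ahler surfaces with non-positive curvature}

\subsection{Cyclic covers}
McDuff \cite{Mc} showed that a complete simply connected K\"ahler manifold of non-positive curvature is symplectomorphic to Euclidean space. We need a related statement for its cyclic quotients.

\begin{prop}\label{npc}
The universal cover of a closed K\"ahler surface $X$ of non-positive sectional curvature is subcritical.
\end{prop}

\begin{proof}
The universal cover is contractible, $\Gamma=\pi_1(X)$ is torsion-free, and each $g\ne1$ in $\Gamma$ translates a geodesic line $l$. Let $H=\langle g\rangle$ and $\rho=\operatorname{dist}(\cdot,l)^2$. The normal exponential map of $l$ identifies $X_H$ with an orientable $\R^3$-bundle over $l/H$. So $\rho$ is smooth, and the domains $W=\{\rho\le R\}\subset X_H$ are diffeomorphic to $S^1\times B^3$ and exhaust $X_H$.

The function $\rho$ is convex. For $x\in l$, let $S_x$ be the image of the normal space at $x$ under the exponential map. Along the hypersurface $S_x$, the functions $\rho$ and $\operatorname{dist}(\cdot,x)^2$ have the same gradient. The latter has positive definite Hessian, so $\Hess\rho$ is positive definite on $TS_x$. Every complex tangent line at a point of $S_x$ contains a nonzero vector $\xi\in TS_x$. Since the metric is K\"ahler, the Levi form of $\rho$ on this line is a positive multiple of
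$$\Hess\rho(\xi,\xi)+\Hess\rho(J\xi,J\xi)>0.$$
Thus $\partial W$ is strictly pseudoconvex, and $(W,\omega)$ is a weak filling of its field of complex tangencies. This contact structure on $S^1\times S^2$ is fillable, hence tight, hence standard \cite[Sections 4.10 and 6.5]{Ge}.

Given $O$, choose $R$ so that $\overline O\subset\Int W$. The form $\omega$ is exact on $W$. So it can be changed in a collar of $\partial W$, disjoint from $O$, to make $W$ a strong filling \cite{E2}, \cite[Section 6.5]{Ge}. By Lemma \ref{model} the completion is $M$. The inclusions of $W$ in $X_H$ and in its completion are homotopy equivalences, so (S2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
In negative curvature $\pi_1(X)$ contains no $\Z^2$, by Preissman's theorem. In general, Proposition \ref{npc} and induction with Theorem \ref{main} show that $X'$ has a subcritical cover $\wt X'$ of the same type as the universal cover of $X$. Let $f:X'\to B\Gamma=X$ be its classifying map. Since $\wt X'$ is connected and acyclic, (1) and (2) hold. The equality of types is (3). By (2) the degree of $f$ is $\pm1$, and it is positive because $[\omega]^2$ and $[\omega']^2$ are both positive.
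\end{proof}

\begin{remark}
\begin{enumerate}
\item The hypotheses on $\pi_1(L)$ in Theorem \ref{main} and on $\Z^2$ subgroups in Theorem \ref{kahler} cannot be dropped. Surgery along a linear Lagrangian torus in the flat $T^4$ gives the Kodaira--Thurston manifold \cite{ADK}, which has $b_1=3$.
\item By Theorem \ref{kahler}(3), $X'$ is symplectically aspherical. Luttinger surgery does not preserve this property in general \cite{Ba}.
\end{enumerate}
\end{remark}

\subsection{Ball quotients}

\begin{proof}[Proof of Theorem \ref{ball}]
A biholomorphism of ball quotients preserves their K\"ahler forms. Conversely, let $X_1$ and $X_2$ be Luttinger equivalent ball quotients. Theorem \ref{kahler} gives maps $f:X_2\to X_1$ and $f':X_1\to X_2$ which are surjective on fundamental groups. The group $\pi_1(X_2)$ is finitely generated and linear, so it is residually finite and hence Hopfian. Therefore $f'_*f_*$ is injective, and $f_*$ is an isomorphism. By Mostow rigidity \cite{Mo}, $f$ is homotopic to an isometry, which is holomorphic or antiholomorphic. Since $f^*[\omega_1]=[\omega_2]$, it is holomorphic.

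A Klein bottle surgery starts from and produces a manifold containing a Lagrangian Klein bottle \cite[Section 2]{DHN}. By Theorem \ref{constraints}(3), which is proved in section 5, no manifold in the Luttinger equivalence class of a ball quotient contains one. So these surgeries do not enlarge the class.

A ball quotient has $K^2=3\chi$. Its numbers \eqref{data} are therefore $(3\chi,\chi,3\chi,3\chi)$, and they are determined by its volume. Fake projective planes are ball quotients with $\chi=3$, and there are exactly $100$ of them up to biholomorphism \cite{PY, CS}. The complex conjugate of $(X,\omega)$ is $(X,-\omega)$, and a fake projective plane is never biholomorphic to its conjugate \cite[Theorem 5.1]{KK}. This proves (1). For every $n$, McReynolds \cite{MR} constructed $n$ ball quotients which are isospectral and pairwise non-isometric. They have equal volume, which proves (2).
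\end{proof}

\section{Constraints on Lagrangian tori and Klein bottles}

Following \cite[Definition 5.1]{HL}, the Lagrangian framing of a null-homologous Lagrangian torus $L$ is called \emph{topological preferred} if a parallel torus is null-homologous in the complement of $L$.

\begin{proof}[Proof of Theorem \ref{constraints}]
The map $f$ classifies a subcritical cover of $X'$ with deck group $\Gamma=\pi_1(X)$, and $w$ is nonzero on every $\Z^2\subset\Gamma$. So the image of $\pi_1(L)$ in $\Gamma$ is trivial or infinite cyclic.

In the first case, (1) follows by projecting the conclusion of Lemma \ref{parallel} to $X'$. In the second case, Proposition \ref{solid} gives a solid torus $V$ bounded by $L$. A parallel torus inside $V$ bounds a smaller solid torus disjoint from $L$, so (1) holds again. Together with \eqref{omega1}, this also proves (2).

Suppose that $S\subset X'$ is a Lagrangian Klein bottle. The class $w$ pulls back to zero on the torus which double covers $S$, so the fundamental group of this torus does not inject in $\Gamma$. The image of $\pi_1(S)$ is then virtually cyclic and torsion-free, so it lies in an infinite cyclic group $H$. Thus $S$ lifts to $X'_H$, and by (S2) it has a Lagrangian embedding in $M$. Every bounded open subset of $M$ embeds symplectically in $\C^2$. But $\C^2$ contains no Lagrangian Klein bottle \cite{Sh, N}. This proves (3).
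\end{proof}

By Theorem \ref{constraints}(2), a sequence of surgeries starting from $X$ can change the diffeomorphism type only at a torus whose fundamental group has trivial image in $\Gamma$. For such a torus our argument gives only homological information. The proof of Lemma \ref{embedded} does not apply to it, because a circle of planes would lift to a compact family in the cover. We believe that these tori are nevertheless unknotted, as they are in $\R^4$ by \cite{DGI}.

\begin{conj}\label{conj}
In Theorem \ref{kahler}, $X'$ is diffeomorphic to $X$.
\end{conj}

Our invariant requires an infinite fundamental group. It says nothing about Auroux's question for simply connected minimal manifolds with $\kappa>0$.

\end{document}
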